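# The Arnold number beyond the aspherical case: sharp bounds and exact values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudyak and Oprea proved Arnold's inequality $\#\mathrm{Fix}\,\varphi\ge \mathrm{Crit}\,M$ for symplectically aspherical manifolds by showing that they satisfy $\operatorname{cat}M=\dim M$. We extend their theorem to positively and negatively monotone manifolds with $\operatorname{cat}M=\dim M$, in the optimal range of minimal Chern numbers. We also compute the minimal number of Hamiltonian fixed points for every symplectic form near an aspherical one, in every dimension $2n\ge4$.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\ge4$. Let $\mathrm{Arn}(M,\omega)$ be the least number of fixed points of a Hamiltonian diffeomorphism, and $\mathrm{Crit}\,M$ the least number of critical points of a smooth function. Then $\mathrm{Arn}\le\mathrm{Crit}$, and $\operatorname{cat}M+1\le\mathrm{Crit}\,M\le 2n+1$ [T]. Arnold conjectured that $\mathrm{Arn}=\mathrm{Crit}$.

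Let $N$ be the positive generator of $c_1(\pi_2M)$, with $N=\infty$ if this group is zero. Exactly one of the following holds:

* $\omega$ is *aspherical*: $\omega|_{\pi_2}=0$.
* $\omega$ is *monotone*: $N<\infty$ and $\omega=\lambda c_1$ on $\pi_2$, with $\lambda\neq0$ of either sign.
* $\omega$ is *non-monotone*: some $Q\in\pi_2M$ has $c_1(Q)=0$ and $\omega(Q)\ne0$.

### Previous results

Rudyak and Oprea [RO], building on work of Floer, Hofer and Rudyak, proved that aspherical forms have $\operatorname{cat}M=2n$ and $\mathrm{Arn}=2n+1$. Their additional hypothesis $c_1|_{\pi_2}=0$ was removed in [R]. Lê and Ono [LO] proved the cup-length estimate for $\lambda<0$ and $N\ge n$. Schwarz [Sc] proved quantum cup-length estimates.

The general conjecture was disproved in 2026, on the quadric threefold [O] and on $S^2\times S^2$ [J]. Further counterexamples on flag varieties appear in [BK]. Jiao and Yuan [JY] proved the following for $n\ge3$: if some sphere class with $c_1=0$ has sufficiently small positive area, then $\mathrm{Arn}=1$ for $N<n$ and $\mathrm{Arn}=2$ for $N\ge n$. Their theorem excludes monotone forms and dimension four.

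### New results

Define
$$B_-(n,N)=\min\{p\ge1:\ (2N+1)\lfloor 2n/p\rfloor\le 2n-3\},$$
$$B_+(n,N)=\min\{p\ge1:\ (2N-p)\lfloor 2n/p\rfloor\le 2n-3\}.$$
Both are at most $2n+1$. Testing $p=2n$ shows that
$$B_-=2n+1\iff N\ge n-1,\qquad B_+=2n+1\iff N\ge 2n-1. \tag{1}$$
For example:

| $N$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|
| $B_-(2,N)$ | 5 | 5 | 5 | 5 | 5 |
| $B_+(2,N)$ | 2 | 3 | 5 | 5 | 5 |
| $B_-(3,N)$ | 4 | 7 | 7 | 7 | 7 |
| $B_+(3,N)$ | 2 | 3 | 4 | 5 | 7 |

To stay within classical Floer theory we use the following condition.

$(*)$ Either $(M,\omega)$ is semipositive, or there is a nonempty open set of compatible almost complex structures with no nonconstant holomorphic spheres.

It is automatic for $n\le3$. For monotone forms it is automatic if $\lambda>0$ or $N\ge n-2$.

**Theorem A.** *Let $\omega$ be monotone and satisfy $(*)$, and let $\operatorname{cat}M=2n$. Then every Hamiltonian has at least $B_\pm(n,N)$ contractible 1-periodic orbits, where $\pm$ is the sign of $\lambda$. In particular,*
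$$\mathrm{Arn}(M,\omega)=\mathrm{Crit}\,M=2n+1$$
*if $\lambda<0$ and $N\ge n-1$, or if $\lambda>0$ and $N\ge 2n-1$.*

The Rudyak–Oprea theorem is the corresponding statement for $\lambda=0$.

**Theorem B.** *Every aspherical symplectic form $\omega_0$ on $M$ has a $C^\infty$-neighbourhood in which all symplectic forms $\omega$ satisfy*
$$\mathrm{Arn}(M,\omega)=\begin{cases}2n+1&\text{if $\omega$ is aspherical},\\ B_-(n,N)&\text{if $\omega$ is monotone with }\lambda<0,\\ B_+(n,N)&\text{if $\omega$ is monotone with }\lambda>0,\\ \big\lceil \min(N,n+1)/(n-1)\big\rceil&\text{if $\omega$ is non-monotone.}\end{cases}$$
*Both monotone cases occur for every $n\ge2$ and every finite $N\ge1$. Hence every bound in Theorem A is attained, and neither threshold for $N$ can be lowered.*

The first line is [RO, R], and the last line for $n\ge3$ is [JY]. The two middle lines, and the last line for $n=2$, are new.

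The next two results need no hypothesis on the category. The first lowers the Lê–Ono threshold.

**Theorem C.** *Let $\omega$ be monotone with $\lambda<0$.*

1. *If $N\ge n-1$ and a product of $l$ cohomology classes of positive degree is nonzero over some field, then $\mathrm{Arn}\ge l+1$.*
2. *If $N\ge n-2$, then $\mathrm{Arn}\ge n+1$.*

**Theorem D.** *If $\dim M=4$ and the areas of sphere classes with $c_1=0$ are dense in $\mathbb R$, then $\mathrm{Arn}(M,\omega)=\min(N,3)$. In particular, a two-point blow-up of $\mathbb{CP}^2$ with generic sizes has a smooth Hamiltonian diffeomorphism with exactly one fixed point.*

### Method

A **window** is a set of integers of the form $[2k+1,\,2k+2n-1]$ with $k\in\mathbb Z$. Every set of integers of diameter at most $2n-3$ lies in a window.

The local Floer homology of an isolated fixed point is supported in a window (Lemma 2.1). Conversely, nondegenerate fixed points of equal action whose degrees lie in a window can be merged (Proposition 4.1). The exact match between these statements makes the bounds sharp. The category enters through connecting homomorphisms in Floer homology with local coefficients.

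Fusing critical points goes back to Takens [T], and collapsing invariant trees of Hamiltonian maps to Buhovsky, Humilière and Seyfaddini [BHS]. Smooth merging is proved in [JY] for $n\ge3$ and degrees in $[2k+1,2k+2n-2]$. A related strategy of Abouzaid and Shelukhin is mentioned in [BK]. We need the full window and dimension four, so we give a complete proof.

## 2. Floer-theoretic input

A capped orbit $\bar x$ has an action $\mathcal A(\bar x)$. If it is nondegenerate, it also has a *degree*, its Conley–Zehnder index plus $n$. We normalize so that a critical point $z$ of a $C^2$-small Morse function $H$, with constant capping, has action $H(z)$ and degree equal to its Morse index. Then $\operatorname{sign}\det(\mathrm{Id}-d\varphi)=(-1)^{\deg}$.

Recapping by $A\in\pi_2M$ changes the action by $-\omega(A)$ and the degree by $-2c_1(A)$. We identify two cappings if both changes vanish.

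Assume $(*)$. We use three standard facts.

**(F1) Local coefficients** [HS, PSS, OP]. For a nondegenerate Hamiltonian, the Floer complex over $\mathbb Z[\pi_1M]$ is chain equivalent to the Morse complex of the universal cover with Novikov coefficients. In the monotone case it has finitely many generators in each degree. For every local system $L$ this gives
$$HF_d(L)\cong\bigoplus_k H_{d+2Nk}(M;L),$$
compatibly with connecting homomorphisms. Coefficients are transported along a Floer cylinder $w$ by the path $s\mapsto w(s,0)$.

**(F2) Crossing energy** [GG, Sh]. Suppose $H$ has finitely many contractible 1-periodic orbits, and fix small disjoint tubular neighbourhoods of them in $S^1\times M$. There is $e_0>0$ such that, for every sufficiently small generic perturbation $H'$, each Floer cylinder of energy less than $e_0$ lies in one of these tubes.

Fix such an $H'$. Each of its capped orbits lies near a capped orbit $\bar x$ of $H$. Call $\mathcal A_H(\bar x)$ its *level*. We may assume that level and action differ by less than $e_0/2$. The level of a chain is the largest level in its support. Then
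$$\partial=\partial_{\rm loc}+\partial', \tag{2}$$
where $\partial'$ strictly lowers the level and $\partial_{\rm loc}$ is the direct sum of the differentials of the local Floer complexes $C(\bar x)$. These are finitely generated free complexes over $\mathbb Z$. With coefficients in $L$ they become $C(\bar x)\otimes L_{x(0)}$, since $L$ is trivial near $x(0)$.

**(F3) Local reduction** [GG, §§3–4]. Let $2m$ be the algebraic multiplicity of the eigenvalue $1$ of the linearized return map of an isolated orbit. There are a function $S$ on $\mathbb R^{2m}$ with an isolated critical point at $0$, and an integer $s$, such that
$$H_d(C(\bar x)\otimes\mathbb F)\cong HM^{\rm loc}_{d-s}(S,0;\mathbb F)$$
for every field $\mathbb F$. If $m=n$, then $s$ is even.

To recall why, the germ is deformed, with its fixed point uniformly isolated, to the product of a nondegenerate germ and the small autonomous flow of a generating function $S$. Continuation and the Künneth formula then apply over any field. If $m=n$, the only shift is twice the Maslov index of a loop.

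**Lemma 2.1.** *Each isolated capped orbit has a window $W(\bar x)$ such that $H_d(C(\bar x)\otimes G)=0$ for every abelian group $G$ and every $d\notin W(\bar x)$. The windows can be chosen with $W(\bar x\#A)=W(\bar x)-2c_1(A)$.*

*Proof.* By universal coefficients it suffices to find one window that works for all fields. If $m=0$, or if $S$ has a local extremum at $0$, the local Morse homology lies in a single degree independent of the field. Otherwise it vanishes in degrees $0$ and $2m$, so the local Floer homology lies in $[s+1,s+2m-1]$. For $m<n$ this interval has diameter at most $2n-4$. For $m=n$ it is a window, since $s$ is even. Choose a window for one capping and translate it for the others. ∎

## 3. Lower bounds

We may assume that $H$ has finitely many contractible 1-periodic orbits. Until Proposition 3.2, assume that $\omega$ is monotone. Put $a=|\lambda|N$, so that $\omega(\pi_2M)=a\mathbb Z$.

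For $0\ne\alpha\in HF_d(L)$, let $c(\alpha)$ be the least level of a cycle representing $\alpha$.

**Lemma 3.1.**

1. *Some capped orbit $\bar x$ of $H$ has $\mathcal A(\bar x)=c(\alpha)$ and $d\in W(\bar x)$.*
2. *Let $0\to L'\to L''\to L\to0$ be an exact sequence of local systems that splits on each fibre. Let $\delta:HF_d(L)\to HF_{d-1}(L')$ be its connecting homomorphism. If $\delta\alpha\ne0$, then $c(\delta\alpha)<c(\alpha)$.*

*Proof.* Let $\xi$ represent $\alpha$ at level $c(\alpha)$.

(1) The part of $\xi$ at level $c(\alpha)$ is a $\partial_{\rm loc}$-cycle. If it were $\partial_{\rm loc}\eta$ with $\eta$ at that level, then $\xi-\partial\eta$ would have lower level. So some local homology group at this level is nonzero in degree $d$. Apply Lemma 2.1.

(2) Choose an additive splitting $L\to L''$ at each point $x(0)$, and extend it over a small ball by parallel transport. The induced map $j$ on chains preserves levels and commutes with $\partial_{\rm loc}$. The class $\delta\alpha$ is represented by
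$$\partial j\xi=\partial j\xi-j\partial\xi=\partial'j\xi-j\partial'\xi,$$
which has level less than $c(\alpha)$. ∎

Suppose $\bar x$ and $\bar y$ are cappings of the same orbit, with $d\in W(\bar x)$, $e\in W(\bar y)$ and $\mathcal A(\bar y)-\mathcal A(\bar x)=ka$. Then $W(\bar y)=W(\bar x)+2Nk\operatorname{sgn}\lambda$. Since the endpoints of a window are odd,
$$|e-d-2Nk\operatorname{sgn}\lambda|\le 2n-2,\quad\text{with equality only if $d$ and $e$ are odd.}\tag{3}$$

### Proof of Theorem A

Let $\pi=\pi_1M$, and let $I\subset\mathbb Z\pi$ be the augmentation ideal. Let $\mathfrak b\in H^1(M;I)$ be the class of the extension $0\to I\to\mathbb Z\pi\to\mathbb Z\to0$. The Berstein–Švarc theorem says that $\operatorname{cat}M=2n$ if and only if $\mathfrak b^{2n}\ne0$ in $H^{2n}(M;I^{\otimes2n})$; see [DR].

By Poincaré duality $\mathfrak b^{2n}\cap[M]\neq0$. Hence all the classes
$$\alpha_d=\mathfrak b^{2n-d}\cap[M]\in H_d(M;I^{\otimes(2n-d)}),\qquad 0\le d\le 2n,$$
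are nonzero. Up to sign, cap product with $\mathfrak b$ is the connecting homomorphism of
$$0\to I^{\otimes(k+1)}\to\mathbb Z\pi\otimes I^{\otimes k}\to I^{\otimes k}\to0,$$
and this sequence splits over $\mathbb Z$. By (F1) and Lemma 3.1 there are capped orbits $\bar x_0,\dots,\bar x_{2n}$ with
$$d\in W(\bar x_d),\qquad c_0<c_1<\dots<c_{2n},\qquad\text{where } c_d=\mathcal A(\bar x_d).$$

Let $p$ be the number of distinct orbits in the list $x_0,\dots,x_{2n}$, and put $q=\lfloor2n/p\rfloor$. We show that $p$ satisfies the inequality defining $B_\pm$. We may assume $q\ge1$.

Call an orbit *frequent* if it occurs at least $q+1$ times in the list. One exists, since $pq<2n+1$. If $d$ and $e$ are the first and last positions of a frequent orbit, then $e-d\ge q$ and $c_e-c_d=ka$ with $k\ge q$.

**Case $\lambda<0$.** By (3),
$$(2N+1)q\le e-d+2Nk\le 2n-2 .$$
Suppose $(2N+1)q=2n-2$. Then $q$ is even. Each frequent orbit occupies exactly $q+1$ consecutive positions, the first and last of which are odd. No orbit occurs on both sides of such a block, since the corresponding $k$ and $e-d$ would be larger and would violate (3).

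If there are $r$ frequent orbits, the remaining positions therefore form $r+1$ intervals of odd cardinality, no two of which share an orbit. Such an interval with $t$ distinct orbits has at most $tq-1$ elements, because $tq$ is even. Hence
$$2n+1\le r(q+1)+(p-r)q-(r+1)=pq-1,$$
a contradiction. So $(2N+1)q\le2n-3$.

**Case $\lambda>0$.** We may assume $p<2N$. Distinct values $c_j$ in a half-open interval of length $a$ belong to distinct orbits. Hence $e-d\le pk$, and (3) gives
$$(2N-p)q\le(2N-p)k\le 2Nk-(e-d)\le2n-2 .$$
Suppose $(2N-p)q=2n-2$. Then every frequent orbit has $k=q$, $e-d=pq$, and odd first position $d$.

Fix one frequent orbit. Each interval $[c_d+ia,\,c_d+(i+1)a)$ with $0\le i<q$ contains exactly $p$ of the values $c_j$. Thus every one of the $p$ orbits occurs at least $q$ times at positions $\ge d\ge1$. So $x_0$ is frequent and has even first position, a contradiction. Hence $(2N-p)q\le2n-3$.

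The last assertion of the theorem follows from (1) and $\mathrm{Arn}\le\mathrm{Crit}\le2n+1$. ∎

### Proof of Theorem C

For $N\ge n-2$, simple holomorphic spheres have expected dimension at most $2n-6-2N<0$. So a generic almost complex structure has none, and the quantum product is the cup product.

A class $u$ of positive degree acts on the Floer complex by counting cylinders $w$ with $w(0,0)$ on a generic cycle Poincaré dual to $u$. Under (F1) this action is the cap product [LO, PSS, Sc]. Choose the cycle to avoid the finitely many points $x(0)$, and then choose the tubes in (F2) so that their time-zero slices miss it. Every counted cylinder has energy at least $e_0$. Thus $c(u\cap\alpha)<c(\alpha)$ whenever $u\cap\alpha\ne0$.

A nonzero product of length $l$ therefore gives $l+1$ capped orbits as in Lemma 3.1(1), with strictly increasing degrees and actions. Suppose two of them, in degrees $d<e$, have the same underlying orbit. Then (3) gives $1+2N\le2n-2$, so $N\le n-2$. This proves (1).

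For the product $[\omega]^n$ all the degrees are even. Then (3) gives $2+2N\le2n-4$, so $N\le n-3$. This proves (2). ∎

**Proposition 3.2.** *For any $\omega$ satisfying $(*)$, we have $\mathrm{Arn}(M,\omega)\ge\min(N,n+1)/(n-1)$.*

*Proof.* Use the $\mathbb Z/2N$-graded Floer complex over the universal Novikov field with rational coefficients ($\mathbb Z$-graded if $N=\infty$). Weight each cylinder by the Novikov variable raised to its drop in level. By (2), the differential is defined over the valuation ring and reduces to $\partial_{\rm loc}$ modulo the maximal ideal.

Ranks of matrices cannot increase under this reduction. So every degree modulo $2N$ in which Floer homology is nonzero meets the window of some orbit. The classes $[\omega]^j$ give $\min(N,n+1)$ such even residues, and a window contains $n-1$ even integers. ∎

## 4. Merging fixed points

**Proposition 4.1.** *Let $\varphi=\varphi_H^1$ have finitely many fixed points. Suppose $m$ of them are nondegenerate and have cappings with equal actions and with degrees in one window. Then $H$ can be changed so that these $m$ points are replaced by at most one fixed point. No other fixed points are created, and the remaining ones keep their germs, actions and degrees.*

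### 4.1. Two standard lemmas

Versions of both lemmas appear in [JY, Lemmas 2.3 and 2.7].

**Lemma 4.2.** *Let $0$ be a nondegenerate fixed point of $\varphi$ in a Darboux chart. Let $A\in\mathrm{Sp}(2n)$ satisfy $\det(\mathrm{Id}-A)\det(\mathrm{Id}-d\varphi(0))>0$. A Hamiltonian modification near $0$ makes $\varphi=A$ near $0$, without changing the fixed set, actions or degrees.*

*Proof.* Near $0$ we have $|\varphi(z)-z|\ge c|z|$. Composing with a sufficiently $C^1$-small map that fixes $0$ and is supported there creates no fixed point.

The generating function of $d\varphi(0)\circ\varphi^{-1}$ has zero 2-jet at $0$. Cutting it off in a tiny ball gives such a map, and makes $\varphi$ linear near $0$.

Join $d\varphi(0)$ to $A$ through symplectic matrices without eigenvalue $1$ [SZ]. The constant $c$ is uniform along this path. Divide the path into small steps. Realize each step by a small quadratic Hamiltonian, cut off inside the region where the current map is linear. The Hessian bound for such a cutoff is independent of its radius, so no fixed points appear.

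All the Hamiltonians used vanish at $0$, and $0$ stays fixed and nondegenerate. Hence its action and degree are unchanged. ∎

**Lemma 4.3.** *Let $T$ be a segment, divided into edges by a finite set $P$ containing its endpoints. Let $\gamma_s:T\to M$ be an isotopy of embeddings, stationary near $P$, in which each edge sweeps total area zero. Let $g$ be a symplectic germ along $\gamma_0$, equal to the identity near $\gamma_0(P)$, with $g\gamma_0=\gamma_1$. Suppose that $dg$ is joined to the identity by symplectic bundle maps $\gamma_0^*TM\to\gamma_s^*TM$ equal to the identity near $P$.*

*Then $g$ extends to the time-one map of a Hamiltonian compactly supported in any given open set containing $\bigcup_s\gamma_s(T\setminus P)$.*

*Proof.* Make the isotopy stationary near $s=0,1$. Along a subarc of each edge, choose Darboux charts depending smoothly on $s$ in which $\gamma_s$ is the $x_1$-axis. Replace the subarc by the graph
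$$x_2=k^{-1/2}e(s)\beta(x_1)\cos kx_1,\qquad y_2=k^{-1/2}u(s)\beta(x_1)\sin kx_1,$$
where $\beta$ is a bump function and $e,u$ vanish near $s=0,1$. This changes the area swept up to time $s$ by $\pm\frac12e(s)u(s)\int\beta^2$. For suitable $e,u$ and large $k$, we obtain an isotopy in which each edge has swept zero area at every time.

The covector field $-\iota_{\partial_s\gamma_s}\omega$ along $\gamma_s$ now has zero integral over each edge. It is therefore the differential, along $\gamma_s$, of a function vanishing near $\gamma_s(P)$. These functions generate an ambient extension of the isotopy. So we may assume $\gamma_s\equiv\gamma_0$.

In Darboux coordinates along an edge, $dg$ is now a loop in the stabilizer of $\partial_{x_1}$, and it is contractible in $\mathrm{Sp}(2n)$. The stabilizer retracts to $\mathrm{Sp}(2n-2)$. Since $n\ge2$, the loop is contractible in the stabilizer. A contraction is generated by Hamiltonians that are quadratic in the coordinates other than $x_1$, with coefficients depending on $x_1$. So we may assume $dg=\mathrm{Id}$ along the arc.

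The generating function of $g$ then has zero 2-jet along the arc and vanishes near $P$. Its cutoff to a thin tube is $C^2$-small and gives the extension. Every step can be supported in the given open set. ∎

### 4.2. The local model

The point of the next lemma is that $F$ is fixed before the neighbourhood $V$ in (c) is chosen.

**Lemma 4.4.** *Let $\mathbb B\subset\mathbb R^{2n}$ be a ball centred at $0$, let $m\ge2$, and let $j_1,\dots,j_m\in[1,2n-1]$. There are a segment $T\subset\mathbb B$, a set $P=\{p_1,\dots,p_m\}\subset T$ containing its endpoints, a compact neighbourhood $K\subset \mathbb B$ of $T$, and a function $F\in C_c^\infty(\mathbb B)$ with the following properties. Write $f^s$ for the flow of $F$, and $f=f^1$.*

*(a) $F|_T=0$. Near $p_i$, the function $F$ is a quadratic form in $z-p_i$, and $p_i$ is a nondegenerate constant orbit of degree $j_i$.*

*(b) The map $(z,s)\mapsto f^s(z)$ is an isotropic embedding of $(T\setminus P)\times[0,3]$ into $\operatorname{int}K\setminus P$.*

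*(c) Put $D=\bigcup_{0\le s\le1}f^s(T)$. For every neighbourhood $V$ of $D$ there is a Hamiltonian compactly supported in $V$ whose time-one map $\chi$ is such that $\chi f$ has at most one fixed point in $K$.*

*Proof.* Write $t=x_1$ and $v=(y_1,x_2,x_3,y_3,\dots,x_n,y_n)\in\mathbb R^{2n-2}$, so that $(t,v,y_2)$ are coordinates. Take $T$ and $P$ on the $t$-axis. Choose $F_0\in C_c^\infty(\mathbb B)$ given near $T$ by
$$F_0=\alpha(t)\,y_2+\sum_i\beta_i(t)\,q_i(v),$$
where:

* $\alpha$ vanishes exactly on $P$ and equals $\pm(t-p_i)$ near $p_i$;
* the $\beta_i$ have disjoint supports, and $\beta_i=1$ near $p_i$;
* $q_i$ is a nondegenerate quadratic form of index $j_i-1\in[0,2n-2]$.

The critical points of $F_0$ on $T$ are the $p_i$. They are nondegenerate of index $j_i$. Choose $K$ containing no other critical points. We take $F=\varepsilon F_0$ with $\varepsilon>0$ small, which gives (a).

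Let $r(z)=\operatorname{dist}(z,P)$, and set
$$\Omega=\{t\in T\setminus P,\ |(v,y_2)|<c\operatorname{dist}(t,P)\}.$$
Here $c\le1$ is so small that $\Omega\subset\operatorname{int}K$ and the formula for $F_0$ holds on $\Omega$. Define $\Omega'$ in the same way with $c/2$.

Below, $C_0$ denotes a constant independent of $V$, large enough that $|dF_0|\le C_0r$. By Grönwall's inequality we can fix $\varepsilon$ with $\varepsilon C_0<1$ such that:

$(\dagger)$ A curve that starts in $\Omega'$ and satisfies $|\dot z|\le\varepsilon C_0\,r(z)$ stays in $\Omega$ for time $3$.

On $\Omega$ we have $\partial F_0/\partial y_2=\alpha(t)\neq0$. So $x_2$ is strictly monotone along $f^s(z)$ for $z\in T\setminus P$ and $0\le s\le3$. This gives injectivity in (b). The map is an isotropic immersion because $X_F$ is a nonzero multiple of $\partial_{x_2}$ along $T\setminus P$. It is proper into the complement of $P$. This proves (b).

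For (c), choose a neighbourhood $U\subset K$ of $T$ with $f^s(U)\subset V$ for $0\le s\le1$. We will construct a function $G$ such that:

* $G=F_0$ outside a compact subset of $U$;
* $G$ has at most one critical point in $K$;
* the flow $g^s$ of $\varepsilon G$ has no nonconstant 1-periodic orbit.

This suffices. The isotopy $f^{1-s}g^sf^{-1}$ is generated by $\varepsilon(G-F_0)\circ f^{s-1}$, which is supported in $V$, and its endpoint $\chi$ satisfies $\chi f=g^1$.

**Step 1: slowing down near $T$.** Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Fix a function $\rho$ on $\mathbb R^{2n}$ that is positively homogeneous of degree one, smooth and positive away from $0$, and equal to $|t|$ where $|(v,y_2)|\le|t|$. For small $R>0$ put
$$\sigma_0(z)=\prod_i\zeta\big(\rho(z-p_i)/R\big).$$
Then $1-\sigma_0$ is supported in $U$, in the region where $F_0$ is quadratic. Also $\partial\sigma_0/\partial y_2=0$ on $\Omega$.

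Choose $b:T\to[0,1]$ compactly supported in $T\setminus P$ and equal to $1$ where $\operatorname{dist}(t,P)\ge R/4$. The functions $(t,v,F_0)$ are coordinates on $\Omega$. Put
$$\sigma_1=1-b(t)\Big[1-\zeta\big(|v|^2/\eta^2+F_0^2/\eta^4\big)\Big]$$
on $\Omega$, and $\sigma_1=1$ elsewhere. For $\eta$ small, depending on $R$ and $b$, the set $E=\operatorname{supp}(1-\sigma_1)$ is a compact subset of $\Omega'\cap U$.

The product $\sigma_0\sigma_1$ vanishes on an open neighbourhood $U_0\subset U$ of $T$. For $0<\delta<1$ define
$$G_\delta=\big(\delta+(1-\delta)\sigma_0\sigma_1\big)F_0 .$$
The following statements hold with $C_0$ depending only on $F_0$, $\zeta$ and $\rho$.

(i) *Outside $E$, the Hessian of $G_\delta$ is bounded by $C_0$, and the only critical points in $K\setminus E$ are the $p_i$.* The bound follows by scaling, since $F_0$ is quadratic where $\sigma_0\ne1$. In that region, if $F_0\neq0$, the radial derivative of $G_\delta$ is nonzero with the sign of $F_0$. If $F_0=0$, then $dG_\delta$ is a positive multiple of $dF_0$. Elsewhere outside $E$ we have $G_\delta=F_0$.

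(ii) *On $\Omega$, the derivative $\partial G_\delta/\partial y_2$ is a positive multiple of $\alpha(t)$.* Indeed, it equals
$$\alpha(t)\Big[\delta+(1-\delta)\sigma_0\Big(\sigma_1+F_0\frac{\partial\sigma_1}{\partial F_0}\Big)\Big],$$
and $F_0\,\partial\sigma_1/\partial F_0\ge0$.

(iii) *$|dG_\delta|\le C_0r$ everywhere.* For a constant $C$ independent of $R$ and $\eta$ we have $|F_0\,d\sigma_0|\le Cr$. Since $|F_0|\le\eta^2$ and $|v|\le\eta$ on $E$, we also have
$$|F_0\,d\sigma_1|\le C\big(|dF_0|+\eta+\eta^2\max|b'|\big).$$
On $E$, the function $r$ has a positive lower bound independent of $\eta$. So (iii) holds for small $\eta$.

Consider a 1-periodic orbit of $\varepsilon G_\delta$. If it meets $E$, it stays in $\Omega$ by (iii) and $(\dagger)$. Then $x_2$ is strictly monotone by (ii), which is impossible. If it misses $E$, then $|\ddot z|\le\varepsilon C_0|\dot z|$ by (i). Wirtinger's inequality, applied to $\dot z$, shows that the orbit is constant.

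**Step 2: fusion, after Takens.** We construct $F^\sharp$, equal to $F_0$ outside a compact set $K_0\subset U_0$, with at most one critical point in $U_0$.

For each $z_0\in T$ there is a smooth function $\tau$ with values in $[0,1]$ that vanishes near $z_0$, equals $1$ outside an arbitrarily small neighbourhood of $z_0$, and satisfies
$$F_0\cdot d\tau(\nabla F_0)\ge0. \tag{4}$$
At $p_i$, take $\tau=\zeta(k|z-p_i|^2)$ with $k$ large and use Euler's identity. At a regular point, take $\tau=\zeta(k(F_0^2+|u|^2))$, where $(F_0,u)$ are coordinates centred at $z_0$ and $u$ is constant on gradient lines.

Condition (4) is preserved by products. By compactness we obtain functions $\tau_k$ satisfying (4) that vanish near $T$ and equal $1$ outside the $1/k$-neighbourhood of $T$. We use only large $k$.

A segment can be collapsed to a point: there is a diffeomorphism $\kappa:\mathbb R^{2n}\setminus\{p_1\}\to\mathbb R^{2n}\setminus T$, equal to the identity outside a compact subset of $U_0$, with $\kappa(z)\to T$ as $z\to p_1$. Each $(\tau_kF_0)\circ\kappa$ vanishes near $p_1$, so it extends smoothly. Put
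$$F^\sharp=\sum_k\epsilon_k\,(\tau_kF_0)\circ\kappa ,$$
where $\epsilon_k>0$, $\sum\epsilon_k=1$, and the $\epsilon_k$ decrease fast enough for $C^\infty$ convergence. On $U_0\setminus T$, inequality (4) gives
$$d\Big(\sum_k\epsilon_k\tau_kF_0\Big)(\nabla F_0)\ge\sum_k\epsilon_k\tau_k|\nabla F_0|^2>0.$$
So $p_1$ is the only possible critical point of $F^\sharp$ in $U_0$.

**Step 3: gluing.** Since $G_\delta=\delta F_0$ on $U_0$, we may define $G=\delta F^\sharp$ on $U_0$ and $G=G_\delta$ outside $K_0$. By (i) and (ii), $G$ has at most one critical point in $K$.

For small $\delta$, a 1-periodic orbit of $\varepsilon G$ that meets $K_0$ stays in $U_0$. The Hessian there is $O(\delta)$, so the orbit is constant. Every other 1-periodic orbit is an orbit of $\varepsilon G_\delta$, and is constant by Step 1. ∎

### 4.3. Proof of Proposition 4.1

Assume $m\ge2$, and write the degrees as $2k+j_i$ with $j_i\in[1,2n-1]$. Place the model of Lemma 4.4 in a small Darboux ball $\mathbb B\subset M$.

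After a Hamiltonian conjugation, which we undo at the end, the given fixed points are $p_1,\dots,p_m$ and all other fixed points lie outside $\overline{\mathbb B}$. By Lemma 4.2 we may assume $\varphi=f$ near $P$.

Sufficiently small Hamiltonian perturbations supported away from the fixed set create no fixed points. So by general position we may also assume $\varphi(T)\cap T=P$.

**Step 1: arranging $\varphi=f$ near $T$.** Let $e$ be an edge of $T$, from $p_i$ to $p_{i'}$. The square $(s,z)\mapsto\varphi_H^s(z)$, $z\in e$, together with the two cappings, gives a homotopy with fixed ends from $e$ to $\varphi|_e$. By Stokes' theorem its area is, up to sign, the difference of the two actions. This is zero.

The flow $f^s$ gives a homotopy of area zero from $e$ to $f|_e$. Together these give a homotopy of area zero from $\varphi|_e$ to $f|_e$.

Trivialize $TM$ over the two homotopy discs, extending the Darboux trivialization along $e$. Let $\Phi_i,\Psi_i\in\widetilde{\mathrm{Sp}}(2n)$ be the linearized flows of $H$ and $F$ at $p_i$, using the given capping and the constant capping respectively. The path $d\varphi|_e$ lifts to a path from $\Phi_i$ to $\Phi_{i'}$. The path $df|_e$ lifts to a path from $\Psi_i$ to $\Psi_{i'}$.

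The elements $\Phi_i$ and $\Psi_i$ cover the same matrix, and their indices differ by $2k$ for every $i$. So they differ by a deck transformation independent of $i$. Hence $d\varphi|_e$ and $df|_e$ are homotopic with fixed ends.

Make the homotopy from $\varphi|_T$ to $f|_T$ stationary near $P$. Since $3<2n$, general position turns it into an isotopy of embeddings $\gamma_s$ with
$$\gamma_s(T\setminus P)\cap(T\cup\operatorname{Fix}\varphi)=\emptyset .$$
By Lemma 4.3, the germ $f\varphi^{-1}$ along $\varphi(T)$ extends to a Hamiltonian diffeomorphism $\theta$ generated away from $T\cup\operatorname{Fix}\varphi$.

Replace $\varphi$ by the conjugate $\theta\varphi\theta^{-1}$. This preserves the fixed set, actions and degrees. Since $\theta$ is the identity near $T$, the new map equals $\theta\varphi=f$ near $T$.

**Step 2: arranging $D\cap\varphi^{-1}(D)=T$.** Put
$$D^+=\bigcup_{0\le s\le2}f^s(T),\qquad Z=\{z\in D^+\setminus T:\ \varphi(z)\in D\}.$$
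By Lemma 4.4(b), $Z$ misses the neighbourhood of $T$ on which $\varphi=f$. So $Z$ is compact and contains no fixed point. After a small generic Hamiltonian perturbation near $Z$, the set $Z$ is empty if $n\ge3$ and finite if $n=2$.

Let $n=2$ and $z\in Z\cap D$. Choose a path $\ell$ in the surface $D\setminus T$ from $z$ to its boundary $f(T)\setminus P$, avoiding the finite set $(Z\setminus\{z\})\cup\{\varphi(z)\}$. Then $\varphi(\ell)\cap\ell=\emptyset$. Indeed, if $y$ and $\varphi(y)$ both lie in $\ell$, then $y\in Z$, so $y=z$, whereas $\varphi(z)\notin\ell$.

Choose a neighbourhood $O\subset\mathbb B$ of $\ell$, disjoint from $T\cup f^2(T)$, with $\varphi(O)\cap O=\emptyset$ and $O\cap Z=\{z\}$. Extend $\ell$ slightly within $O$ to a point $z'\in D^+\setminus D$.

Some compactly supported isotopy of the Lagrangian surface $D^+\cap O$ takes $z'$ to $z$. Cutting off its cotangent lift extends it to a Hamiltonian isotopy supported in $O$ and preserving $D^+$. Call the endpoint $\theta'$.

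Since $\varphi$ displaces $O$, the map $\varphi\theta'$ has the same fixed points as $\varphi$. It agrees with $\varphi$ near $T$, and its set $Z$ has $z'$ in place of $z$. After finitely many such moves, $Z\cap D=\emptyset$.

**Step 3: inserting the model.** Let $V_0$ be an open neighbourhood of $T$ on which $\varphi=f$. By Step 2 and compactness, $D$ has a neighbourhood $V\subset K$ with $V\cap\varphi^{-1}(V)\subset V_0$. Take $\chi$ from Lemma 4.4(c), and consider $\chi\varphi$.

Its fixed points outside $V$ are exactly the fixed points of $\varphi$ outside $\mathbb B$, with unchanged germs, actions and degrees.

If $z\in V$ is fixed, then $\varphi(z)=\chi^{-1}(z)\in V$. So $z\in V_0$ and $\chi f(z)=z$. There is at most one such point. ∎

## 5. Exact values

### Proof of the formula in Theorem B

By [RO], $\operatorname{cat}M=2n$. Every $\omega$ near $\omega_0$ has the same $c_1$, and has a compatible almost complex structure tamed by $\omega_0$. Tameness is an open condition. It excludes nonconstant holomorphic spheres because $\omega_0|_{\pi_2}=0$. So $(*)$ holds.

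The aspherical case is [RO, R]. In the other cases, Theorem A and Proposition 3.2 give the lower bounds.

For the upper bounds, fix a Morse function $h$ whose value at each critical point is its index. For small $\tau>0$, uniformly for $\omega$ near $\omega_0$, the fixed points of the time-one map of $\tau h$ are the critical points of $h$. A point of index $d$ is nondegenerate, with degree $d$ and action $\tau d$.

In the monotone cases $a=|\omega(A_0)|$ for a fixed class $A_0$ with $c_1(A_0)=N$. Hence $a\to0$ as $\omega\to\omega_0$.

**Case $\lambda<0$.** Put $p=B_-(n,N)$ and $q=\lfloor2n/p\rfloor$, and take $H=ah$. Since $p(q+1)\ge2n+1$, we can divide $\{0,\dots,2n\}$ into at most $p$ intervals with at most $q+1$ elements each.

In an interval starting at $d$, recap the points of index $d+i$ by a sphere of area $ia$. They now have action $ad$ and degree $d+(2N+1)i$. These degrees have diameter at most $(2N+1)q\le2n-3$, so they lie in a window. Applying Proposition 4.1 to each group in turn leaves at most $p$ fixed points.

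**Case $\lambda>0$.** Put $p=B_+(n,N)$, which is at most $2N$, and $q=\lfloor 2n/p\rfloor$. Take $H=(a/p)h$, and group the critical points by their index modulo $p$.

For $0\le d<p$, recap the points of index $d+ip$ by a sphere of area $ia$; here $0\le i\le q$. They now have action $ad/p$ and degree $d-(2N-p)i$. These degrees have diameter at most $(2N-p)q\le2n-3$. Merging again leaves at most $p$ fixed points.

**The non-monotone case.** We adjust actions as in [JY]. Put $\nu=\min(N,n+1)$. For each critical point $z$ choose $A_z\in\pi_2M$ such that all the numbers $\operatorname{ind}z-2c_1(A_z)$ lie in one interval of diameter $2\nu$ with odd endpoints. For $N\le n$ use $[1,2N+1]$. For $N>n$ use $[-1,2n+1]$ and $A_z=0$. This interval is covered by $\lceil\nu/(n-1)\rceil$ windows.

The sphere classes with $c_1=0$ form a finitely generated subgroup of $H_2(M)$. Fix generators. If $\omega$ is near $\omega_0$, all of them have small area, and at least one has nonzero area. So there is $Q$ with $c_1(Q)=0$ and $\omega(Q)$ positive and small.

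Fix a small $\tau$, and fix disjointly supported bump functions $\beta_z$ equal to $1$ near the critical points. Choose $|t_z|\le\omega(Q)$ so that $H=\tau h+\sum_z t_z\beta_z$ satisfies
$$H(z)\in\omega(A_z)+\omega(Q)\mathbb Z\quad\text{for every critical point } z.$$
If $\omega(Q)$ is small enough, $H$ is a $C^2$-small Morse function with the same critical points and indices as $h$. Recapping $z$ by $A_z$ plus a multiple of $Q$ gives it action $0$ and degree $\operatorname{ind}z-2c_1(A_z)$. Merging leaves at most $\lceil\nu/(n-1)\rceil$ fixed points. ∎

### All pairs $(n,N)$ occur

Let $Y$ be an abelian surface and put $d=N+2$. Let $s_0,\dots,s_d$ be general sections of a very ample line bundle on $Y$, and define
$$X=\Big\{\sum_{i=0}^d s_i(y)\,z_0^iz_1^{d-i}=0\Big\}\subset Y\times\mathbb{CP}^1 .$$
This is a smooth connected surface by Bertini's theorem.

The $s_i$ have no common zero, so $X\to Y$ is finite. An ample class on $Y$ therefore pulls back to an ample class on $X$. A Kähler form in this class vanishes on $\pi_2X$, because $\pi_2Y=0$.

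By the Lefschetz theorem, $\pi_2X\to\pi_2(Y\times\mathbb{CP}^1)=\mathbb Z$ is onto. By adjunction, $c_1(X)$ on $\pi_2X$ is this map multiplied by $2-d=-N$.

Thus $M=X\times T^{2n-4}$ has an aspherical form $\omega_0$ and minimal Chern number $N$. Let $\gamma$ be a closed form representing $c_1(M)$. For small $\lambda\neq0$ of either sign, $\omega_0+\lambda\gamma$ is symplectic and monotone with constant $\lambda$. This completes the proof of Theorem B. ∎

### Proof of Theorem D

The upper bound in the non-monotone case used only a class $Q$ with $c_1(Q)=0$ and sufficiently small positive area. Density supplies such a class. Every symplectic four-manifold is semipositive, so Proposition 3.2 gives the matching lower bound $\min(N,3)$.

The two-point blow-up of $\mathbb{CP}^2$ has $N=1$. Let $L$ be the line class and $E_1,E_2$ the exceptional classes. The classes $E_1-E_2$ and $L-3E_1$ have $c_1=0$, and for generic sizes their areas are rationally independent. ∎
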